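# A giant flow cluster throughout the low-temperature phase of the two-dimensional XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the flow representation of the square-lattice XY model, every bond carries a conserved integer flow. Simulations by Wang, Hou, Huang and Deng indicated that the bonds with nonzero flow form a giant cluster at low temperature, although the spins have only quasi-long-range order. We prove this for every coupling $K$ above the Berezinskii-Kosterlitz-Thouless point $K_{\rm BKT}$. The largest cluster has positive density, all other clusters have logarithmic diameter, and the wrapping probability tends to one exponentially fast in the system size. The main external input is the recent Gaussian scaling limit of the dual height function. On periodically perforated square lattices we also prove that an infinite flow cluster coexists with exponentially decaying spin correlations. The strict inequality $K_{\rm perc}<K_{\rm BKT}$ on the unperforated lattice is not proved.

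## I. Introduction

A two-dimensional superfluid has no long-range phase order. It forms through the Berezinskii-Kosterlitz-Thouless (BKT) transition [1], at which correlations change from exponential to algebraic decay. For the XY model the transition was established by Fröhlich and Spencer [2], and simulations place it at $K_{\rm BKT}\approx1.120$ [3]. It is sharp [4], and it coincides with the delocalization of a dual integer-valued height function [5,6]. A recent preprint [7] shows that this height function converges to a Gaussian free field for $K\ge K_{\rm BKT}$.

The model also has several geometric descriptions. Clusters of nearly aligned spins show ordinary percolation exponents [8]. Clusters built from projected spins remain critical in the low-temperature phase [9].

Wang, Hou, Huang and Deng [10] studied the clusters of nonzero flows on tori of size $L\le4096$. Unexpectedly, they saw a giant cluster at low temperature. They estimated a threshold $K_{\rm perc}=1.1053(4)$, with exponents different from those of ordinary percolation, and left open whether logarithmic corrections affect these conclusions.

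As Ref. [10] points out, superfluidity requires a wrapping cluster, but that cluster could be fractal. Roughness of the heights is not sufficient either. Uniform Lipschitz functions on the triangular lattice are rough, yet their flow clusters are disjoint finite loops [11]. We know of no earlier proof that the XY flows percolate throughout the low-temperature phase.

In this work we give such a proof. A *flow cluster* is a component of the bonds with nonzero flow. Its dual object, a *level cluster*, is a maximal set of faces connected across bonds with zero flow. On the torus, as in Ref. [10], $c_1$ is the mean fraction of vertices in the largest flow cluster, and $R$ is the probability that one flow cluster wraps in two independent directions.

**Theorem 1.** *For every $K>K_{\rm BKT}$ there are $c,C>0$ such that the following hold.*

*(a) Take any finite subgraph of the square lattice, with free boundary, that contains the square of side $2n$ centered at a face $x$. The level cluster of $x$ reaches distance $n$ with probability at most $Ce^{-cn}$.*

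*(b) Every infinite-volume limit of the free-boundary measures has exactly one infinite flow cluster, almost surely.*

*(c) On the $L\times L$ torus with $L$ even,*
$$R\ge1-Ce^{-cL},\qquad c_1\ge c .$$
*With probability tending to one, all flow clusters but one have diameter at most $C\ln L$.*

Reference [10] also asked whether percolation can precede the BKT transition in other systems. Let $\mathbb G_w$ be the subgraph of the square lattice induced by the vertices with at least one coordinate in $[0,w]$ modulo $w^2$. It is a periodic network of wires of width $w$.

**Theorem 2.** *Let $I$ be a compact interval in $(K_{\rm BKT},\infty)$. For all large $w$ and all $K\in I$, the XY model on $\mathbb G_w$ has an infinite flow cluster and exponentially decaying spin correlations.*

The proof of Theorem 1 has three steps.

1. For $K>K_{\rm BKT}$, level lines of heights 0 and 1 cross at every large scale.
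2. A path of nonzero heights can use such a crossing at any scale. It therefore reaches a rough boundary far more often than Brownian motion does.
3. A long level cluster would then have a diverging number of pivotal points, so it must be improbable.

The last step is an enhancement argument in the style of Aizenman and Grimmett [12]. Sums of connection probabilities along rough boundaries were used for the random-cluster model in Ref. [13]. For the Gaussian free field, Ref. [14] showed that microscopic links between sign clusters can change macroscopic crossings.

Section II describes the height representation and the known results that we use. Section III derives the basic estimates. The theorems are proved in Sec. IV, and Sec. V discusses what remains open.

## II. XY model and the height representation

Fourier expansion of the XY partition function gives
$$Z=\int\prod_i\frac{d\theta_i}{2\pi}\,e^{K\sum_{\langle ij\rangle}\cos(\theta_i-\theta_j)}=\sum_{\nabla\cdot J=0}\ \prod_e I_{J_e}(K),\tag{1}$$
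where $I_J$ is the modified Bessel function. On a planar graph, $J_e$ is the difference of integer heights $h$ on the two faces next to $e$. From now on, *sites* and *edges* refer to the dual lattice, on which $h$ lives.

The weight $e^{-K}I_J(K)$ is the time-one law of a walk that jumps up and down at rate $K/2$ each. We therefore regard each edge as a unit segment, or *cable*, and extend $h$ to it as a bridge of this walk [5,15]. We use the following terms.

- A *domain* $U$ is a bounded open subset of the cables, and $\mathbb P_U$ is the law with $h=0$ outside $U$.
- A *path* runs along cables.
- A *sign cluster* is a component of $\{h\ne0\}$. We write $A\leftrightarrow B$ if a sign cluster meets both $A$ and $B$.
- A *$(\le0)$-curve* is a curve in the plane that meets cables only where $h\le0$, and similarly for other levels.

By planar duality, a rectangle is crossed vertically by a $(\le0)$-curve exactly when no path with $h\ge1$ crosses it horizontally.

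We need five known properties. The first three hold on any finite graph and come from Refs. [4,5,16]. They pass to cables because the heights at finely spaced points again have Bessel weights.

**(P1)** The field is Markov, also with respect to sets revealed by exploring clusters. Under $\mathbb P_U$ and given $|h|$, the sign clusters have independent uniform signs.

**(P2)** For any boundary values, $h$ satisfies the FKG inequality and increases stochastically with those values.

**(P3)** For nonnegative boundary values, $|h|$ satisfies the FKG lattice condition. Thus $|h|$ is positively associated, and given $|h|$ outside a subdomain $V$, it dominates its law under $\mathbb P_V$. It increases stochastically when points pinned to zero are released. It also increases when boundary values $\xi$ are replaced by values at least $|\xi|$. For $\xi$ of both signs, this holds because $|h|$ has the law for $|\xi|$ conditioned on a decreasing event.

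**(P4)** With zero boundary values, or on the torus,
$$\operatorname{Var}\Big(\sum_e g_eJ_e\Big)\le K\sum_eg_e^2 .$$
In particular, the variance of a height average is at most $K$ times its lattice Green-function value [17]. An edge carries at most $K$ jumps on average, and $m$ given edges carry no jump with probability at least $e^{-Km}$. All three bounds follow from the angular form of the partition function and $\cos\le1$.

A *polygon* is a bounded open set whose complement is a finite union of closed, possibly infinite, axis-parallel rectangles of positive area. Let $G_U$ be its continuum Dirichlet Green function. We write $h(f)$ for the average of $h$ against a bounded, piecewise continuous density $f$.

**(P5)** Let $K\ge K_{\rm BKT}$. There is $\sigma^2(K)>0$ with the following property. When a polygon $U$ and finitely many densities are dilated together, the averages $h(f)$ under $\mathbb P_U$ converge, in law and in all moments, to centered Gaussians with covariance $\sigma^2G_U$.

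This is Theorem 3.1 of Ref. [7], with the complement of $U$ as the pinned region and $\sigma^2=a(K)/4\pi^2$ in the notation used there. Section 2 of that paper shows that $a(K)=0$ forces faster than polynomial decay of spin correlations. Reference [4] excludes this for $K\ge K_{\rm BKT}$. We need neither the value of $\sigma$ nor a rate of convergence.

## III. Basic estimates

In this section $K\ge K_{\rm BKT}$. All estimates hold *at large scales*: a geometric figure is fixed and then dilated by a sufficiently large factor. Constants $c,C>0$ may depend on $K$ and on the figure, unless stated otherwise, but not on the dilation. Rounding to lattice points is suppressed. The disc with center $z$ and radius $r$ is $B(z,r)$.

### A. Connection probabilities

**Lemma 1.** *Let $U$ be a polygon containing two disjoint discs $B(z_i,4\rho_i)$, and put $D_i=B(z_i,\rho_i)$.*

*(a) If the unbounded component of $U^c$ comes within $20\rho_i$ of $z_i$ for $i=1,2$, then $\mathbb P_U(D_1\leftrightarrow D_2)\ge c\,G_U(z_1,z_2)$.*

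*(b) Fix a rectangle, a neighborhood of it, and an integer $m$. In every domain containing that neighborhood, a path with $h\ge m$ crosses the rectangle lengthwise with probability at least $c$.*

*(c) One always has $\mathbb P_U(D_1\leftrightarrow D_2)\le C\,G_U(z_1,z_2)$.*

*The constants in (a) and (c) depend only on $K$.*

*Proof.* (a) Let $X_i$ be the average of $h$ over $D_i$. If the discs are not connected, flipping the sign clusters that meet $D_1$ reverses $X_1$ and preserves $X_2$. By (P1) and (P5),
$$\mathbb P_U(D_1\leftrightarrow D_2)\ge\mathbb E_U[\sin X_1\sin X_2]\to e^{-(v_1+v_2)/2}\sinh\!\big(\sigma^2G_U(z_1,z_2)\big),$$
where $v_i$ is the limiting variance of $X_i$. The hypothesis gives $v_i\le C$, since Brownian motion has a fixed chance of being killed on each excursion from $D_i$ to distance $100\rho_i$.

(b) Apply (a) in a slightly longer rectangle, enlarge the domain by (P3), and choose the sign by (P1). This settles $m=1$. By (P2), such crossings combine into positive circuits in any fixed annulus.

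For larger $m$, take a positive circuit around a smaller neighborhood of the rectangle. Reveal the components of $\{h\le0\}$ attached to the complement of the domain. The unrevealed domain contains the smaller neighborhood and has boundary value 1. Induction completes the proof.

(c) Let $Y_i$ be the contribution to the average of $|h|$ over $D_i$ from the sign clusters reaching $\partial B(z_i,3\rho_i)$. Let $M_i=Y_i$ if a nonzero circuit surrounds $D_i$ inside $B(z_i,2\rho_i)$, and $M_i=0$ otherwise. Both variables increase with $|h|$.

Work first in a fixed polygon between $B(z_i,3.9\rho_i)$ and $B(z_i,4\rho_i)$. Let $X'$ be the average of $h$ over a small disc at distance $3.5\rho_i$ from $z_i$. Sign flips give $\mathbb EY_i\ge\mathbb E[X_i\sin X']$, which has a positive limit by (P5). Hence $\mathbb E_UM_i\ge c$ by (b) and (P3).

If $D_1\leftrightarrow D_2$, everything counted in $M_1$ and $M_2$ lies in one sign cluster. Therefore, by (P1) and (P3),
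$$\mathbb E_U[X_1X_2]\ge\mathbb E_U[M_1M_2;\,D_1\leftrightarrow D_2]\ge c^2\,\mathbb P_U(D_1\leftrightarrow D_2).$$
The left side tends to $\sigma^2G_U(z_1,z_2)$. ∎

### B. Tightness

**Lemma 2.** *Let $\varepsilon>0$.*

*(a) For all $M,\eta>0$ there is $k$ such that, in every domain $U\subset B(x,Mr)$, a path of diameter $\eta r$ with $|h|\ge k$ exists with probability at most $\varepsilon$.*

*(b) There is $M=M(\varepsilon,K)$ such that, if $U$ is a polygon and $x$ lies in the unbounded component of $U^c$, then*
$$\mathbb P_U\big(B(x,10r)\leftrightarrow\partial B(x,Mr)\big)\le\varepsilon .$$

*Proof.* (a) We may take $\eta$ small. Suppose that the probability exceeds $\varepsilon$. We show that $k$ is bounded.

Select sites independently with probability $r^{-2}$, and pin a square of side $r$ around each selected site to zero. Call an edge *high* if $|h|\ge k$ all along it. By (P3), the law of the high edges has an increasing infinite-volume limit. Averaged over the pins, this limit is positively associated and has all the lattice symmetries.

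With probability at least $c$, no square meets $B(x,Mr)$. By (P3) and a union bound, high edges then cross some fixed $3n\times n$ rectangle the short way with probability at least $c$, where $n=\eta r/10$. Köhler-Schindler and Tassion [18, Theorem 1] proved that, for any such invariant and positively associated measure, a lower bound on short crossings gives a universal positive lower bound on long crossings.

Thus a high circuit of diameter less than $r$ surrounds a square $Q$ of side $n$ with probability at least $c'$, independently of $k$. Up to a constant, the same holds in a large finite volume and with positive sign.

No pinned square fits inside this circuit. Reveal the components of $\{h<k\}$ attached to the pinned set. Then $Q$ is unrevealed and the boundary value is $k$. So the average of $h$ over $Q$ is at least $k$ with probability at least $c''$.

On the other hand, with probability at least $1-c''/2$ some pinned square lies within $Cr$ of $Q$. On that event the average has bounded variance by (P4). Chebyshev's inequality bounds $k$.

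(b) Cover $\partial B(x,Mr)$ by a bounded number of discs of radius $Mr/100$. For each of them, enlarge $U$ by two squares containing the fourfold enlargements of that disc and of $B(x,10r)$. The complement still crosses the annulus with radii $60r$ and $0.9Mr$. Beurling's estimate bounds the Green function between the two centers by $CM^{-1/2}$. Now use (P3) and Lemma 1(c). ∎

We apply (b) by revealing all sign clusters that meet the complement of $B(x,Mr)$. With probability at least $1-\varepsilon$, the remaining law is $\mathbb P_{U'}$ with
$$U\cap B(x,10r)\subset U'\subset B(x,Mr).\tag{2}$$

### C. Imposing crossings

A *zone* is a bounded open set $T$ with a chosen compact *core* $T'\subset T$. Let $\mathcal L_k$ be the event that every path in $T$ with $|h|\ge k$ has diameter less than $\frac12\operatorname{dist}(T',\partial T)$. We consider three kinds of events.

- $F^+$: paths with $h\ge m$ cross finitely many given rectangles in $T'$, for a fixed $m$. Fixed neighborhoods of these rectangles must lie in the domain.
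- $F^-$: the same, with $h\le-m$.
- $F^0$: every sign cluster meeting $T'$ has diameter less than a given small length of the figure. Here $T$ need not lie in the domain.

By duality, $F^0$ provides curves with $h=0$ along any given rectangles in the core.

**Lemma 3.** *For each of these events $F$ and each $k$, there is $c_k>0$ such that, in every domain $U$,*
$$\mathbb P_U(F\mid h|_{T^c})\ge c_k\,\mathbb P_U(\mathcal L_k\mid h|_{T^c}).\tag{3}$$

*Proof.* Reveal $h$ outside $T$ and on the components of $\{|h|\ge k\}$ attached to $T^c$. On $\mathcal L_k$, a fixed neighborhood of the core is unrevealed. All boundary values lie in $[-k,k]$. For $F^+$, lower them to $-k$ by (P2) and apply Lemma 1(b). The case of $F^-$ is symmetric.

The event $F^0$ decreases with $|h|$. By (P3), it suffices to treat $h=k+h'$, where $h'$ has law $\mathbb P_V$ and $V\subset T$ contains the neighborhood of the core.

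Take a small rectangle in this neighborhood. By Lemma 1(b), a path with $h\ge1$ runs along its upper third with probability at least $c$. Apply the case $F^-$ to $h'$ in a zone around the lower third, and use Lemma 2(a) to make the corresponding event $\mathcal L$ nearly certain. With probability at least $c'$, a path with $h\le-1$ also runs along the lower third.

No sign cluster can then cross the rectangle the short way. By (P3), this holds with positive probability simultaneously for a fine finite grid of rectangles, which implies $F^0$. ∎

Lemma 3 has the following consequence.

**Gluing rule.** *Let $U$ lie in a fixed disc of the figure, and let $\mathbb P_U(E)\ge\varepsilon$. Take finitely many zones with disjoint closures, in each of which $E$ is monotone in $h$. Where $E$ is increasing, prescribe events $F^+$ and $(\ge0)$-curves. Where it is decreasing, prescribe $(\le0)$-curves. Then $E$ and all the prescribed events occur together with probability at least $c(\varepsilon)$.*

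To see this, condition on $h$ outside the zones, which makes the zones independent. By (P2), the conditional probability of the intersection is at least the product of the conditional probabilities. By Lemma 2(a) and Markov's inequality, we can choose $k$ so that all the conditional probabilities of $\mathcal L_k$ exceed $1/2$, except on an event of probability $\varepsilon/2$. Equation (3) then gives the rule.

The next lemma attaches rare connections to a nonmonotone event.

**Lemma 4.** *Let $S$ be an annulus, and let $\mathcal B$ be the event that no sign cluster crosses it. If $X$ and $Y$ increase with $|h|$, then*
$$\mathbb P_U(X\cap Y\cap\mathcal B)\ge\mathbb P_U(X\cap\mathcal B)\,\mathbb P_{U\setminus S}(Y).$$

*Proof.* Enumerate as $\gamma_1,\gamma_2,\dots$ the finite sets of rational cable points in $S$ that separate its two sides. Almost surely, $\mathcal B$ occurs if and only if $h$ vanishes on some $\gamma_i$.

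Given $h|_{\gamma_i}=0$, the law is $\mathbb P_{U\setminus\gamma_i}$. The event that $h$ vanishes on no earlier $\gamma_j$ increases with $|h|$, and so does its intersection with $X$. By (P3), imposing $Y$ as well retains at least the fraction $\mathbb P_{U\setminus\gamma_i}(Y)\ge\mathbb P_{U\setminus S}(Y)$ of the probability. Sum over $i$. ∎

## IV. Results

### A. Crossing of level lines

#### 1. Dependence on the coupling

Let $A$ be an annular domain, whose complement has an inner and an outer part. Let $Z_m$ be the partition function with height $m$ on the inner part and $0$ on the outer part. Let $\mathcal O$ be the event that no path with $h\le0$ joins the two parts. Then
$$\mathbb P_A(\mathcal O)=Z_2/Z_0.\tag{4}$$
Indeed, reveal the components of $\{h\le0\}$ attached to the outer part, and apply $h\mapsto2-h$ to the rest. This is a weight-preserving bijection from $\mathcal O$ onto the configurations counted by $Z_2$.

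Give each edge, or partial edge, its own coupling $K_e$, proportional to its length. Let $j_e$ be the mean height increment along $e$ in the ensemble $Z_2$.

**Lemma 5.** *One has*
$$\Delta_e:=K_e\frac{\partial}{\partial K_e}\ln\frac{Z_2}{Z_0}\ \ge\ \sqrt{K_e^2+j_e^2}-K_e .$$

The proof uses Ginibre's doubling [19]. The inequality $\Delta_e\ge0$ is a known type of comparison [7,20].

*Proof.* Take independent samples from $Z_2$ and $Z_0$. Let their increments be $J_e,J'_e$ and their jump numbers be $N_e,N'_e$. Then $\Delta_e=\mathbb E[N_e-N_e']$.

Condition on all the totals $n_e=N_e+N'_e$, and label the jumps on each edge in random order. Encode a jump of direction $\pm$ by $(s,t)=(\pm1,\pm1)$ if it belongs to the first sample, and by $(\pm1,\mp1)$ if it belongs to the second. All admissible encodings have the same weight. On the edge $e$, the sums of $s$ and $t$ are $J_e+J'_e$ and $J_e-J'_e$.

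An encoding is admissible exactly when both sums are gradients of integer functions with boundary values $2$ and $0$. For sufficiency, note that both sums have the parity of $n_e$, so the two functions differ by an even function. Hence, given $n$, the families $s$ and $t$ are independent and identically distributed.

Since $N_e-N'_e=\sum_{i\in e}s_it_i$ and the labels are exchangeable,
$$\Delta_e=\mathbb E\left[\frac{\mathbb E[J_e+J'_e\mid n]^2}{n_e}\right]\ge\frac{j_e^2}{\mathbb E\,n_e}\ge\frac{j_e^2}{\Delta_e+2K_e},$$
with $0/0=0$. The first inequality is Cauchy-Schwarz, and the second uses $\mathbb EN'_e\le K_e$ from (P4). Solving for $\Delta_e$ proves the lemma. ∎

Pinning the margin of a domain amounts to sending its couplings to zero. Therefore $\mathbb P_A(\mathcal O)$ increases with $A$.

#### 2. A crossing at every scale

From now on $K>K_{\rm BKT}$. The strict inequality enters the proof only through the next lemma. For $\ell>20$, put
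$$Q_h=[4,\ell-4]\times[-1,2],\qquad Q_v=[5,\ell-5]\times[-2,3].$$
These rectangles form a cross. Let $\alpha$ be the event that a $(\ge1)$-curve crosses $Q_h$ horizontally. Let $\beta$ be the event that a $(\le0)$-curve crosses $Q_v$ vertically.

**Lemma 6.** *There is $\ell=\ell(K)$ such that, for every $M$ and at large scales, $\mathbb P_U(\alpha\cap\beta)\ge c$ whenever $B(0,5\ell)\subset U\subset B(0,M\ell)$.*

*Proof.* Let $s$ be the dilation factor. Consider the annulus
$$A=\big((-\ell,2\ell)\times(-2\ell,1)\big)\setminus\big([0,\ell]\times[-\ell,0]\big).$$
It is wide except for a channel $[0,\ell]\times(0,1)$. Let $A^+$ be obtained by moving each boundary of $A$ away by $1/\ell$. Let $A'$ be any domain with $A\subset A'\subset A^+$. In Steps 1 to 3, the constants do not depend on $\ell$ or $A'$.

*Step 1: a lower bound for $\mathcal O$.* Fix $K'\in(K_{\rm BKT},K)$, and work in $A$ at coupling $K'$. Take discs of radius $1/10$ at $(-1,0)$ and $(\ell+1,0)$.

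The Green function between them is at least $ce^{-\pi\ell}$ in the part of $A$ above the line $y=-1$. In $A$ without the channel it is at least $\ell^{-C}$, by a Harnack chain. Use Lemma 1(a) in these two subdomains, and join the connections by small circuits around the discs.

By (P3) and (P1), a positive circuit then surrounds the inner part with probability at least $c\ell^{-C}e^{-\pi\ell}$. This implies $\mathcal O$.

Now raise the coupling. The channel has $\ell s$ columns of $s$ edges, and in each column the $j_e$ sum to 2. By Lemma 5 and convexity,
$$K\frac{d}{dK}\ln\frac{Z_2}{Z_0}\ge\ell s^2\Big(\sqrt{K^2+4/s^2}-K\Big)\ge\frac{\ell}{K}$$
for large $s$. Integrate from $K'$ to $K$, and then enlarge $A$ to $A'$. With $\kappa=1/K'-1/K>0$, this gives
$$\mathbb P_{A'}(\mathcal O)\ge c\,\ell^{-C}e^{(\kappa-\pi)\ell}.\tag{5}$$

*Step 2: closing the ends of the channel.* Take the zone $(0,3)\times(-1,2)$ with core $[1,2]\times[-\frac12,\frac32]$, and its mirror image at the other end.

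Given $\mathcal O$, the reflection in Eq. (4) changes $|h|$ by at most 2 and produces the law with boundary values $2$ and $0$. By (P3), $|h|$ is therefore dominated by $4+|h'|$, where $h'$ has law $\mathbb P_{A^+}$. By both parts of Lemma 2, there is $k$, independent of $\ell$, such that $\mathcal L_k$ holds in both zones with conditional probability at least $1/2$.

The event $\mathcal O$ implies $\alpha$, and $\alpha$ is determined outside the zones. Let $F^0$ require diameter less than $1/10$ in both cores. Equation (3) gives
$$\mathbb P_{A'}(\alpha\cap F^0)\ge c\,\mathbb P_{A'}(\mathcal O).\tag{6}$$

*Step 3: an upper bound for sign clusters.* On $F^0$, a sign cluster crossing $Q_v$ horizontally is confined to the rectangle $(2,\ell-2)\times(-1/\ell,1+1/\ell)$. Reveal all sign clusters that leave this rectangle. By (P3), we may enlarge the unrevealed domain to the rectangle together with two squares of side 8, centered at $(5,\frac12)$ and $(\ell-5,\frac12)$.

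The Green function between these centers is at most $Ce^{-\pi\ell}$. By Lemma 1(c), the probability that $F^0$ and such a crossing both occur is at most $Ce^{-\pi\ell}$.

Choose $\ell$ so large that this is less than half the lower bound given by Eqs. (5) and (6). Then, with $\mathbb P_{A'}$-probability at least $c(\ell)$, the event $\alpha$ occurs and no sign cluster crosses $Q_v$ horizontally.

*Step 4: returning to $U$.* Reveal all sign clusters that meet the complement of $A^+$. By Lemmas 2(a) and 3, with probability at least $c$ all revealed clusters meeting $B(0,4\ell)$ have diameter less than $1/\ell$. None of them then crosses $Q_v$, and the unrevealed domain $A'$ lies between $A$ and $A^+$. Step 3 applies to it. ∎

#### 3. Links between sign clusters

Declare each unit square of the dual lattice *open* with probability $p$ and *closed* otherwise, independently of everything else. An *open chain* is a sequence of sites in which each step follows an edge or a diagonal of an open square. A *closed chain* uses edges and diagonals of closed squares.

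For any black and white coloring of the sites of a rectangle, there is either a black open chain from left to right or a white closed chain from top to bottom, and not both. This is planar duality for the triangulation obtained by adding the centers of the squares.

Write $A\rightsquigarrow B$ if an open chain of sites with $h\ne0$ joins $A$ to $B$. This event increases with $|h|$ and with the set of open squares. The gluing rule and Lemma 4 remain valid for such events, by conditioning on the squares.

Let $r\le|u-x|\le1.1r$, and let $u'$ be the point of the segment from $x$ to $u$ at distance $r/100$ from $x$. Put
$$S=B(x,r/4)\setminus B(x,r/8),\qquad X=\{B(u,r/10)\rightsquigarrow B(u',r/1000)\}.\tag{7}$$
As before, $\mathcal B$ is the event that no sign cluster crosses $S$.

**Lemma 7.** *For every $M$ there is $c>0$ such that, for $p\ge1/2$ and large $r$, one has $\mathbb P_U(X\cap\mathcal B)\ge c$ whenever*
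$$B\big(u,|u-x|-r/1000\big)\subset U\subset B(x,Mr).$$

*Proof.* It suffices to take $p=1/2$. Place the cross of Lemma 6, with dilation $r/(1000\ell)$, where the segment from $x$ to $u$ meets the middle circle of $S$. Let $Q_m=[4.5,\ell-4.5]\times[-1.5,2.5]$ in the coordinates of the cross. By duality in $Q_m$, one of the following events has probability at least $c$:

- $E_1$: $\beta$ occurs, and an open chain with $h\ge1$ crosses $Q_m$ horizontally.
- $E_2$: $\alpha$ occurs, and a closed chain with $h\le0$ crosses $Q_m$ vertically.

In the second case we reflect the heights about $1/2$. First use the gluing rule to surround the cross by a positive circuit inside $U$.

Next, cut the cables at all jumps between 0 and 1, and at extra Poisson points of rate $K/2$ in $\{h\in\{0,1\}\}$. A cut has weight $K/2$ whether or not it is a jump. Hence, given the cuts and $|h-\frac12|$, the signs of $h-\frac12$ on the pieces not touching $U^c$ are independent and uniform.

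Flipping all these signs preserves the measure and replaces $h$ by $1-h$ inside the circuit. Exchange open and closed squares as well. This turns $E_2$ into a horizontal $(\le0)$-curve in $Q_h$ and a vertical open chain with $h\ge1$ in $Q_m$.

In either case we obtain, with probability at least $c$, two rectangles forming a cross. The first is traversed by an open chain with $h\ge1$, and the second by a $(\le0)$-curve. We extend the four ends using three thin disjoint zones.

1. One zone joins the two protruding ends of the second rectangle by going around $x$ inside $S$. It avoids the first rectangle. In it we prescribe $(\le0)$-curves that close the given curve into a circuit around $x$.
2. Another leads from the inner end of the first rectangle to $u'$. It avoids the second rectangle. In it we prescribe positive paths that continue the chain.
3. The last leads in the same way from the outer end to $u$. It also contains a ring near the outer edge of $S$, in which we prescribe a $(\ge0)$-circuit around $x$.

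The event is decreasing in the first zone and increasing in the other two, so the gluing rule applies. Finitely many layouts cover all positions of $u$ relative to $x$.

The extended chain gives $X$. The $(\le0)$-circuit stops positive clusters and the $(\ge0)$-circuit stops negative ones, which gives $\mathcal B$. ∎

### B. Geometric properties

#### 1. Connections to a rough boundary

Let $\Gamma$ be a closed, connected, unbounded subset of the plane, and let $d(z)$ be the distance from $z$ to $\Gamma$. Define
$$\mathcal N_\rho=\{z\in(\rho/100)\mathbb Z^2:\ \rho\le d(z)\le1.1\rho\}.$$
For a point $z$ considered at scale $\rho$, put $D_z=B(z,\rho/10)$. Let $O_z$ be the event that a nonzero circuit surrounds $D_z$ inside $B(z,\rho/5)$. It has probability at least $c$ by Lemma 1(b), and it joins any two chains that run from $D_z$ out of $B(z,\rho/5)$.

**Lemma 8.** *For every $N$ there are $\delta\in(0,10^{-4})$ and $\rho_0$ such that, for all $\Gamma$, $p\ge1/2$, $\rho\ge\rho_0$ and $z\in\mathcal N_\rho$,*
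$$\sum_{z'\in\mathcal N_{\delta\rho}\cap B(z,4\rho)}\mathbb P_U(D_z\rightsquigarrow D_{z'})\ge N,\qquad U=\{d>\delta\rho/4\}\cap B(z,6\rho).\tag{8}$$

*Proof. Step 1: a sum rule for sign clusters.* Let $\rho\le d(z)\le1.1\rho$ and $\rho'\le\rho/100$. We claim that, at large scales,
$$\sum_{z'\in\mathcal N_{\rho'}\cap B(z,3\rho)}\mathbb P_V(D_z\leftrightarrow D_{z'})\ge c,\qquad V=\{d>\rho'/2\}\cap B(z,4\rho),\tag{9}$$
where $c$ depends only on $K$.

Let $V'$ be the polygon formed by the grid squares of side $\rho'/100$ contained in $V$. Brownian motion from $z$ hits $\Gamma$ before leaving $B(z,2\rho)$ with probability at least $c$. Before doing so, and while still in $V'$, it reaches $\{d=1.05\rho'\}$. It is then within $\rho'/100$ of some $z'\in\mathcal N_{\rho'}$.

At such a point $G_{V'}(\cdot,z')\ge c$. Hence $\sum_{z'}G_{V'}(z,z')\ge c$, and Lemma 1(a) gives Eq. (9).

For a fixed ratio $\rho'/\rho$, only finitely many polygons occur, up to translation and dilation. By (P4), the averages in Lemma 1 depend equicontinuously on the centers of the discs. The required scale is therefore uniform in $\Gamma$ and $z$. The same remark applies below.

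*Step 2: one link at a given scale.* Put $r_j=10^{-4j}\rho$ for $1\le j\le m$, and $\rho'=\delta\rho=10^{-4}r_m$. Let $\Pi$ be the polygon formed by the grid squares of side $\rho'/100$ contained in $U$.

Fix $r=r_j$ and $u\in\mathcal N_r\cap B(z,3\rho)$. Let $x\in\Gamma$ be nearest to $u$, and define $u'$, $S$ and $X$ as in Eq. (7). Then $d(u')=r/100$, so $u'$ is a point at scale $r/100$.

Lemma 2(b), in the form (2) with $\varepsilon=1/2$, and Lemma 7 give
$$\mathbb P_\Pi(X\cap\mathcal B)\ge c,$$
with $c$ depending only on $K$. For $z'\in\mathcal N_{\rho'}\cap B(u',3r/100)$, define
$$E(j,u,z')=X\cap\mathcal B\cap O_u\cap O_{u'}\cap\{D_z\leftrightarrow D_u\}\cap\{D_{u'}\leftrightarrow D_{z'}\}.$$
This event implies $D_z\rightsquigarrow D_{z'}$.

The domain $\Pi\setminus S$ contains both
$$V_1=\{d>r/2\}\cap B(z,4\rho)\quad\text{and}\quad V_2=\{d>\rho'/2\}\cap B(u',r/25).$$
By Lemma 4 and (P3),
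$$\mathbb P_\Pi\big(E(j,u,z')\big)\ge c\,\mathbb P_{V_1}(D_z\leftrightarrow D_u)\,\mathbb P_{V_2}(D_{u'}\leftrightarrow D_{z'}).$$
Sum first over $z'$ and then over $u$, using Eq. (9) twice. For each $j$ we obtain
$$\sum_{u,z'}\mathbb P_\Pi\big(E(j,u,z')\big)\ge c.\tag{10}$$

*Step 3: summing over scales.* Fix $z'$ and $j<j'$. On $E(j,u,z')$, no sign cluster joins $D_z$ to $B(x,r_j/8)$, and $z'\in B(x,r_j/25)$. On $E(j',\tilde u,z')$, a sign cluster joins $D_z$ to a point within $2r_{j'}$ of $z'$. These two events are therefore disjoint.

For given $j$ and $z'$, only a bounded number of points $u$ occur, since $|u-z'|\le2r_j$. By Eq. (10), the sum in Eq. (8) is at least $cm$, with $c$ independent of $m$. Choose $m$ large. ∎

#### 2. Percolation threshold

Let $\Lambda=\{1,\dots,6n\}\times\{1,\dots,n\}$, with zero heights outside. A *zero chain* is a nearest-neighbor sequence of sites with $h=0$. Let $q_n$ be the $\mathbb P_\Lambda$-probability that a zero chain crosses the first $4n$ columns of $\Lambda$ from top to bottom.

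**Lemma 9.** *There is $b>0$ such that $q_n\le Cn^{-b}$.*

*Proof.* Let $\mathcal C$ be the set of nonzero sites joined to column 0 by an open chain whose sites in $\Lambda$ are all nonzero. Let $\Phi(p)$ be the probability that $\mathcal C$ does not reach column $5n$. By Russo's formula, $-\Phi'(p)$ is the mean number of squares that are pivotal for this event. We bound this number from below for $p\in[\frac12,1]$.

*Exploration.* Let $\partial\mathcal C$ consist of the sites of $\Lambda\setminus\mathcal C$ that are one open step from $\mathcal C$ or from column 0. They have height zero.

Suppose that $\mathcal C$ does not reach column $4n$. This has probability at least $q_n$, because an open chain of nonzero sites cannot cross a zero chain. Reveal $\mathcal C$, $\partial\mathcal C$ and the squares touching $\mathcal C$ or column 0. The remaining heights have law $\mathbb P_\Omega$, where $\Omega=\Lambda\setminus(\mathcal C\cup\partial\mathcal C)$.

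Let $\Gamma$ consist of the sites outside $\Omega$, joined by segments whenever their distance is at most $\sqrt2$. It is connected and unbounded.

*Descent to the lattice scale.* Take $\delta$ and $\rho_0$ from Lemma 8, for a value of $N$ chosen below. Fix a large constant $\rho_*\ge\rho_0$. Choose $k$ so that $\rho=\delta^{-k}\rho_*$ lies in $(\delta n/100,n/100]$.

Move left from $(11n/2,n/2)$ until $d=1.05\rho$, and let $z_0\in\mathcal N_\rho$ be a nearest grid point. By Lemma 1(b), a nonzero path joins $D_{z_0}$ to column $5n$ with probability at least $c$.

Consider all sequences $z_0,\dots,z_k$ with
$$z_{i+1}\in\mathcal N_{\delta^{i+1}\rho}\cap B(z_i,4\delta^i\rho).$$
Give each sequence a weight equal to the product of the corresponding probabilities in Eq. (8). The total weight is at least $N^k$. At most $C_0^k$ sequences end at a given point, where $C_0$ is absolute. All sequences stay far from the top, bottom and right sides of $\Lambda$.

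Let $y$ be a site outside $\Omega$ nearest to $z_k$. Choose perpendicular coordinate vectors $e,e'$ with
$$(z_k-y)\cdot e\ge(z_k-y)\cdot e'\ge0 .$$
For large $\rho_*$, the open disc $B(z_k,|z_k-y|)$ contains $y+e$ and $y'=y+e+e'$. It also contains the lattice path that starts at $y'$, runs in direction $e$, and then turns toward $z_k$. All these sites lie in $\Omega$. In particular, $y\in\partial\mathcal C$.

Let $\mathcal A(z_k)$ be the event that $y'\rightsquigarrow$ column $5n$ in $\Omega$, and that all other sites of $\Omega$ among the eight neighbors of $y$ have height zero.

These zeros have probability at least $c$ by (P4). Given them, the law is that of a slightly smaller domain, which still contains all the domains used in Eq. (8). We use (P3) to intersect the initial path, the connections $D_{z_i}\rightsquigarrow D_{z_{i+1}}$, the circuits $O_{z_i}$, and the event that the bounded lattice path from $y'$ to $z_k$ is nonzero.

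Thus $\mathbb P_\Omega(\mathcal A(z_k))$ is at least $c\,c_0^k$ times the weight of any sequence ending at $z_k$. Here $c_0$ is the lower bound for a circuit $O_z$, and it does not depend on $N$. Choosing $N=2C_0/c_0$ gives
$$\sum_{z_k}\mathbb P_\Omega\big(\mathcal A(z_k)\big)\ge c\,2^k\ge c\,n^b\tag{11}$$
for some $b>0$.

*Creating a pivotal square.* On $\mathcal A(z_k)$, change $y$ from zero to nonzero. Let $v$ be the square with diagonal $yy'$. If $v$ is closed, the new set $\mathcal C$ is the old one together with $y$. If $v$ is open, it reaches column $5n$. So $v$ is pivotal.

By (P3), the conditional probability of $h_y\ne0$, given $|h|$ at all other sites, is at least $c$. The change therefore costs a bounded factor. Each square arises from boundedly many points $z_k$, since $|z_k-y|\le2\rho_*$.

Averaging Eq. (11) over the exploration gives
$$-\Phi'(p)\ge c\,n^bq_n\qquad(\tfrac12\le p\le1).$$
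Since $0\le\Phi\le1$, integration over $p$ proves the lemma. ∎

*Proof of Theorem 1(a) and (b).* Tile the plane by $n\times n$ blocks. Call a block *bad* if a zero chain runs from it to sup-norm distance $n$. Such a chain crosses one of four surrounding $3n\times n$ rectangles the short way. By (P3), a block is bad with conditional probability at most $4q_n$, whatever the values of $|h|$ beyond distance $10n$.

A zero chain that reaches distance $mn$ produces a sequence of order $m$ distinct adjacent bad blocks. There are at most $C^m$ such sequences. Each contains $cm$ blocks at mutual distance more than $20n$, where $c$ and $C$ are absolute.

Hence there is an absolute $\varepsilon_0>0$ such that the condition
$$q_n<\varepsilon_0\quad\text{for some }n\tag{12}$$
implies, for every square $Q$ of side $t$,
$$\mathbb P_Q(\text{a zero chain joins the center of }Q\text{ to }\partial Q)\le Ce^{-ct}.\tag{13}$$
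Lemma 9 verifies condition (12).

For (a), fix the additive constant of the heights by $h_x=0$. Property (P3) applies on the dual graph, with $x$ as the only pinned site. If the level cluster of $x$ reaches distance $n$, a zero chain passes through one of $O(n)$ sites at distance $n/2$ from $x$. Apply (P3) and Eq. (13) in a square of side $n/4$ around that site.

The bound passes to infinite-volume limits. Almost surely, no level cluster is infinite and only finitely many surround the origin. By planar duality there is exactly one infinite flow cluster, which is (b). ∎

#### 3. Wrapping probability and largest cluster

*Proof of Theorem 1(c).* Let $\mathcal W=(\mathcal W_x,\mathcal W_y)$ be the winding numbers of the flow. For $n\le L/5$, let $E$ be the event that the level cluster of a given face reaches distance $n$. When $\mathcal W=0$ the heights are single valued, so the preceding proof gives
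$$\epsilon:=\mathbb P(E,\mathcal W=0)\le Ce^{-cn}.$$
We transfer this bound to the other winding sectors by reflection.

Cut the torus into equal halves along two vertical lines through midpoints of bonds, with $E$ determined in the left half. Condition on the flows across the cuts, which determine $\mathcal W_x$. The halves become independent. Reflection combined with reversal of all flows exchanges their laws.

Let $\omega$ be the vertical flux through the left half. Then $\mathcal W_y$ is the difference of $\omega$ and an independent copy of it. In the conditional law $\mathbb P'$, Cauchy-Schwarz gives
$$\mathbb P'(E,\mathcal W_y=m)=\sum_j\mathbb P'(E,\omega=j)\,\mathbb P'(\omega=j-m)\le\Big[\sum_j\mathbb P'(E,\omega=j)^2\Big]^{1/2}\le\mathbb P'(E,\mathcal W_y=0)^{1/2}.$$
Average over the cut flows at fixed $\mathcal W_x$, and repeat the argument with horizontal cuts. This shows that the part of $E$ in any one sector has probability at most $\epsilon^{1/4}$.

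By (P4), $\langle\mathcal W_x^2\rangle$ and $\langle\mathcal W_y^2\rangle$ are at most $K$. For any $t\ge1$, therefore,
$$\mathbb P(E)\le(2t+1)^2\epsilon^{1/4}+2K/t^2 .$$
Taking $t=\epsilon^{-1/16}$ gives $\mathbb P(E)\le Ce^{-cn}$, with new constants.

With probability at least $1-Ce^{-cL}$, no level cluster reaches distance $L/5$. By duality, one flow cluster then wraps in both directions, and every other flow cluster is surrounded by a circuit in a level cluster. This proves the bound on $R$. A union bound with $n=C\ln L$ gives the bound on the other diameters.

Finally, choose a constant $m$ so large that, for all large $L$, a given $m\times m$ box meets the wrapping cluster with probability at least $1/2$. This is possible because otherwise a level cluster surrounds the box. Translation invariance gives $c_1\ge1/(2m^2)$. ∎

### C. Perforated lattices

*Proof of Theorem 2.* Condition (12) is open in $K$. By compactness, the constants in Eq. (13) can be chosen uniformly for $K\in I$.

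On a finite piece of $\mathbb G_w$ with free boundary, each hole is a single face. Normalize the height of a given face to zero. Call a period cell *bad* if it contains a site on the midline of a wire from which a zero chain runs to distance $w/4$.

By (P3) and Eq. (13), a cell is bad with conditional probability at most $Cw^2e^{-cw}$, given $|h|$ in the wires of distant cells. A level cluster can advance from hole to hole only by crossing wires. A large one therefore produces a long sequence of bad cells, with consecutive cells at bounded distance.

For large $w$, the counting argument that gave Eq. (13) shows that level clusters decay exponentially. Every infinite-volume limit then has an infinite flow cluster.

For the spins, fix a vertex $x$, and let $H$ be the part of $\mathbb G_w$ within sup-norm distance $w^2$ of $x$. It has at most $Cw^3$ bonds. Apply the McBryan-Spencer bound [21] with the imaginary shift $t|y-x|_\infty/w$. For $y$ on the boundary of $H$,
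$$\langle\cos(\theta_x-\theta_y)\rangle_H\le\exp\!\big[-tw+CKw^3\big(\cosh(t/w)-1\big)\big]\le e^{-cw},$$
provided $t$ is a small constant depending on $I$.

For large $w$, the sum over the boundary of $H$ is less than $1/2$, uniformly in $x$. The Lieb-Rivasseau inequality [22] then gives exponential decay of the spin correlations. ∎

## V. Discussion

We have shown that the flows of the square-lattice XY model have long-range connectivity for every $K>K_{\rm BKT}$, with exponentially decaying level clusters. The giant cluster seen at low temperature in Ref. [10] is therefore not a finite-size effect, and there is no interval of fractal flow clusters above $K_{\rm BKT}$. The result relies on the scaling limit of Ref. [7], which is at present a preprint. On perforated lattices, we have also established the intermediate regime proposed in Ref. [10], in which the flows percolate while the spins are disordered.

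Several questions remain. First, we have not proved $K_{\rm perc}<K_{\rm BKT}$ on the square lattice. At $K_{\rm BKT}$ there is no smaller coupling $K'$ with a nondegenerate Gaussian limit, so the factor $e^{\kappa\ell}$ in Eq. (5) is lost. Condition (12) does provide a finite-size criterion. If it holds at $K_{\rm BKT}$ for a single $n$, then all conclusions of Theorem 1 hold in a neighborhood of $K_{\rm BKT}$, and the strict inequality follows.

Second, our argument does not determine the order or the exponents of the percolation transition, nor does it show that there is only one threshold below $K_{\rm BKT}$. The estimates $y_t=0.39(1)$ and $y_h=1.76(2)$ of Ref. [10] are neither confirmed nor excluded.

Third, the proof uses mainly the monotonicity properties of the heights, their Gaussian limit, and the doubling inequality of Lemma 5. It would be interesting to find counterparts of these properties for the world lines of the Bose-Hubbard model.
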